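\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbf R}
\def\ve{\varepsilon}
\def\cQ{\mathcal Q}
\def\cN{\mathcal N}
\def\one{\mathbf 1}
\renewcommand{\S}{\mathbb S}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Lane--Emden equations of mixed order]{The sharp Liouville theorem for Lane--Emden equations of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge1$, $0<s<1$, and $p>1$. We prove that the mixed local--nonlocal equation
\[
-\Delta u+(-\Delta)^s u=u^p \quad\text{in } \R^n
\]
has a positive solution if and only if $n>2s$ and $p>(n+2s)/(n-2s)$. No boundedness, decay, symmetry, or finiteness of energy is assumed. The same holds for every positive linear combination of two or more fractional Laplacians of distinct orders at most two, with $2s$ the lowest order. Non-existence was previously known up to the Serrin exponent $n/(n-2s)$. The proof treats the equation as a perturbation of a conformally invariant integral equation and applies the method of moving spheres one level set at a time.
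\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 1$ and $J\ge1$ be integers, let $p>1$, and fix numbers
\[
0<s=s_0<s_1<\dots<s_J=\sigma\le1,\qquad c_0=1,\qquad c_1,\dots,c_J>0 .
\]
This paper determines when the equation
\begin{equation}\label{eq-MAIN}
Lu:=\sum_{i=0}^J c_i(-\Delta)^{s_i}u=u^p\quad\text{in }\R^n
\end{equation}
has a positive solution. The model case is the mixed local--nonlocal operator $L=-\Delta+(-\Delta)^s$; see \cite{BDVV}. By a \emph{solution} we mean a continuous function $u\ge0$ with $\int_{\R^n}u(1+|x|)^{-n-2s}dx<\infty$ which satisfies \eqref{eq-MAIN} in the sense of distributions. The integrability condition is the usual one needed to define $Lu$. We write
\[
\phi(\xi)=\sum_{i=0}^Jc_i|\xi|^{2s_i}
\]
for the symbol of $L$ and, when $n>2s$,
\[
k=\frac{n-2s}2,\qquad p_s=\frac{n+2s}{n-2s}=\frac{n-k}k .
\]

For a single operator $(-\Delta)^s$ the picture is classical. There is no positive solution if $p<p_s$, and for $p=p_s$ the positive solutions are the \emph{bubbles} $c\,\lambda^k(\lambda^2+|x-z|^2)^{-k}$. This is due to Gidas and Spruck \cite{GS} and Caffarelli, Gidas, and Spruck \cite{CGS} for the Laplacian, and to Chen, Li, and Ou \cite{CLO} and Li \cite{Li} for other orders. The proofs rest on the conformal structure of the operator. The operator $L$ is not even homogeneous.

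The known Liouville theorems for \eqref{eq-MAIN} concern supersolutions. Positive supersolutions exist exactly when $p>n/(n-2s)$; see Del Pezzo, Pichucho, and Quaas \cite{DPQ}, and also Guo, Li, and Xie \cite{GLX}. In the other direction, Barrios, Del Pezzo, and Quaas \cite{BDQ} found positive solutions of the model equation for $p$ slightly below $(n+2)/(n-2)$. Hence the Gidas--Spruck exponent of the leading term is not the threshold. The Pohozaev identity excludes solutions of finite energy when $p\le p_s$. To our knowledge, the problem for arbitrary solutions has remained open in the whole range $n/(n-2s)<p\le p_s$.

Our starting point is the work of L\^e, Ng\^o, and Nguyen \cite{LNN}, which follows the perturbation approach of Hang and Yang \cite{HY}. They add a linear term to the conformally invariant equation of order $2s$ on $\S^n$ and pass to an integral equation in $\R^n$. They then show by moving spheres that the new term breaks the conformal invariance with a strict sign, so that a Liouville theorem holds even at the critical exponent. Here the terms of $L$ of order higher than $2s$ play the role of that perturbation. As in \cite{LNN}, the first step is an integral equation.

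\begin{theorem}\label{thm-IE}
If \eqref{eq-MAIN} has a non-trivial solution $u$, then $n>2s$, the function $u$ is positive, and
\begin{equation}\label{eq-IE}
u(x)=\int_{\R^n}G(x-y)u^p(y)\,dy\quad\text{in }\R^n,\qquad\text{where } \widehat G=1/\phi .
\end{equation}
Conversely, if $n>2s$, every bounded positive solution to \eqref{eq-IE} is smooth, has bounded gradient, and solves \eqref{eq-MAIN}.
\end{theorem}

This step is routine. The main result of the paper is the following.

\begin{theorem}\label{thm-Liouville}
Let $n>2s$ and $1<p\le (n+2s)/(n-2s)$. Then $u\equiv0$ is the only solution to \eqref{eq-MAIN}.
\end{theorem}

The range of $p$ is optimal.

\begin{theorem}\label{thm-existence}
Let $n>2s$ and $p>(n+2s)/(n-2s)$. For every sufficiently small $u_0>0$, equation \eqref{eq-MAIN} has a smooth, positive, radial, non-increasing solution with $u(0)=u_0$. If $n>2\sigma$ and $p\ge(n+2\sigma)/(n-2\sigma)$, this holds for every $u_0>0$.
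\end{theorem}

\begin{corollary}
Let $0<s<1$ and $p>1$. The equation $-\Delta u+(-\Delta)^su=u^p$ has a positive solution in $\R^n$ if and only if $n>2s$ and $p>(n+2s)/(n-2s)$.
\end{corollary}

We make two comments on Theorem \ref{thm-Liouville}.
\begin{itemize}
\item The threshold depends only on the lowest order in $L$. Unlike the case of a single operator, the critical exponent lies on the side of non-existence, however small $c_1,\dots,c_J$ are.
\item The failure of conformal invariance in \eqref{eq-IE} is measured by the kernel $M=2kG+x\cdot\nabla G$. Its Fourier transform is positive; see \eqref{eq-M}. However, if $s_1>2s$, then $\widehat M$ vanishes at the origin and $M$ changes sign. For the model operator this happens when $s<1/2$. So the pointwise sign used in \cite{LNN} is not available in general, and we need a form of moving spheres which uses only $\widehat M>0$.
\end{itemize}

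The proof of Theorem \ref{thm-Liouville} runs as follows. Given a sphere, we cut $u^p$, level by level along each ray from the center, into an inner and an outer part. The outer part satisfies the moving-sphere inequality for all smaller concentric spheres by construction. The inner part is handled by the positivity of $\widehat M$. The result is a Pohozaev inequality on a ball in which the conformally invariant part of the boundary term has been discarded because of its sign; see Lemma \ref{lem-Poh}. What remains is small after averaging over the center and the radius. This forces the set where $u$ is large to grow faster than any power of the radius, which is absurd.

Comparing superlevel intervals through their midpoints is an idea from continuous Steiner symmetrization; see Brock \cite{Brock} and Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY}. As far as we know, the idea of combining such intervals with a localized Pohozaev identity is due to the recent preprint \cite{OAI} on the subcritical Lane--Emden system. No result of these three works is used below.

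Constants $c,C>0$ may depend on $n$, $L$, $p$, and the solution under consideration. The paper is arranged as follows.

\tableofcontents

\section{The integral equation: proof of Theorem \ref{thm-IE}}

For $n>2s$, let $I(x)=\gamma_\infty|x|^{-2k}$ be the Riesz kernel, so that $\widehat I=|\xi|^{-2s}$. Put $\eta=\min\{s,s_1-s\}\in(0,1)$. The next lemma is proved in Appendix \ref{apd}; see \cite{LWX} for asymptotic expansions in the model case.

\begin{lemma}\label{lem-G}
Let $n>2s$. The kernel $G$ is positive, radial, non-increasing, and smooth away from the origin. Moreover:
\begin{enumerate}
\item If $2s\le\beta\le2\sigma$ and $\beta<n$, then $|\nabla^jG(x)|\le C_j|x|^{\beta-n-j}$ for all $j\ge0$. If $n>2\sigma$, then $r^{n-2\sigma}G(r)$ has a positive limit as $r\to0$.
\item The function $\gamma(r)=r^{2k}G(r)$ satisfies
\begin{equation}\label{eq-gamma}
|\gamma(r)-\gamma_\infty|+|r\gamma'(r)|+|r^2\gamma''(r)|\le C(1+r)^{-\eta}.
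\end{equation}
In particular, $G(r)\ge cr^{-2k}$ for $r\ge1$.
\item The kernel $M=2kG+x\cdot\nabla G=r^{1-2k}\gamma'(r)$ satisfies
\begin{equation}\label{eq-M}
\widehat M(\xi)=\frac2{\phi(\xi)^2}\sum_{i=1}^Jc_i(s_i-s)|\xi|^{2s_i}>0\quad\text{for }\xi\ne0 .
\end{equation}
\end{enumerate}
\end{lemma}

For $h\in L^1\cap L^\infty$ we write
\[
\cQ(h)=\iint M(x-y)h(x)h(y)\,dxdy=(2\pi)^{-n}\int\widehat M|\widehat h|^2d\xi .
\]
Throughout, $f=u^p$.

\begin{proof}[Proof of Theorem \ref{thm-IE}]
Take $\varphi\in C_c^\infty$ with $0\le\varphi\le f$ and $\varphi\not\equiv0$. For $\ve>0$ define $w$ by $\widehat w=\widehat\varphi/(\phi+\ve)$. Then $w$ is smooth, vanishes at infinity, and $(L+\ve)(u-w)\ge0$. A mollification of $u-w$ satisfies this inequality pointwise, so it has no negative global minimum. Hence $u\ge w$, and
\[
\int u\varphi\ge(2\pi)^{-n}\int\frac{|\widehat\varphi|^2}{\phi+\ve}.
\]
Letting $\ve\to0$ shows that $n>2s$ and $u\ge G*\varphi$. Therefore $u\ge G*f>0$.

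Let $h=u-G*f$, so that $0\le h\le u$. For a Schwartz function $\varphi$ we have $|L\varphi|\le C(1+|x|)^{-n-2s}$, with $C$ a Schwartz seminorm of $\varphi$, and $G*L\varphi=\varphi$. By Fubini's theorem, $\int hL\varphi=0$ for $\varphi\in C_c^\infty$, and then by density for all Schwartz $\varphi$. Since $\phi$ is smooth and positive away from the origin, $\widehat h$ is supported at the origin. Thus $h$ is a non-negative polynomial. It is constant because $\int h(1+|x|)^{-n-2s}<\infty$ and $2s<2$. If the constant were positive, we would have $G*f\equiv\infty$. This proves \eqref{eq-IE}, both sides being continuous.

Conversely, a bounded positive solution to \eqref{eq-IE} solves \eqref{eq-MAIN} by the same use of Fubini's theorem. Write $G=\zeta G+(1-\zeta)G$ with $\zeta\in C_c^\infty$ equal to $1$ on $B_1$. By Lemma \ref{lem-G}, each derivative of $((1-\zeta)G)*f$ is bounded by a multiple of $u$, and convolution with $\zeta G$ raises H\"older exponents by any amount less than $2s$. After finitely many steps $\nabla u$ is bounded. Since $u>0$, the same bootstrap gives smoothness locally.
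\end{proof}

From now on $n>2s$ and $\alpha=2s/(p-1)$. Note that $2k-\alpha=n-\alpha p$, and that $p\le p_s$ is equivalent to $\alpha\ge k$.

\begin{lemma}\label{lem-mass}
Let $u$ be a positive continuous solution to \eqref{eq-IE}. For all $x\in\R^n$ and $r\ge1$,
\begin{equation}\label{eq-mass}
\int_{B_r(x)}f\le Cr^{2k-\alpha},\qquad\int_{|y-x|>r}G(x-y)f(y)\,dy\le Cr^{-\alpha}.
\end{equation}
If $n>2\sigma$ and $r\le1$, the second integral is at most $Cr^{-2\sigma/(p-1)}$.
\end{lemma}

\begin{proof}
Let $m=\int_{B_r(x)}f$. Then $u\ge G(2r)m$ on $B_r(x)$, so $m\ge|B_r|G(2r)^pm^p$. For $r\ge1$ this gives the first bound. For $r\le1$ and $n>2\sigma$ it gives $m\le Cr^{n-2\sigma-2\sigma/(p-1)}$. The other bounds follow by summing over dyadic annuli.
\end{proof}

\section{Pointwise bounds and the exclusion of bubbles}

In this section and the next, $1<p\le p_s$ and $u$ is a positive continuous solution to \eqref{eq-IE}. We use two known results.

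\begin{itemize}
\item[(A)] (\cite{Li}; see also \cite{CLO}.) Let $0<\beta<n$ and $1<p\le(n+\beta)/(n-\beta)$. If a positive continuous function $U$ solves $U=c|x|^{\beta-n}*U^p$, then $p=(n+\beta)/(n-\beta)$ and $U$ is a multiple of $(\lambda^2+|x-z|^2)^{(\beta-n)/2}$ for some $\lambda>0$ and $z\in\R^n$.
\item[(B)] (Doubling lemma, \cite[Lemma 5.1]{PQS}.) Let $H\subset\R^n$ be closed, possibly empty, and let $m$ be positive and continuous on $\R^n$. If $m(y)\dist(y,H)>2j$, then there is $x\notin H$ with $m(x)\ge m(y)$ and $m\le2m(x)$ on $B_{j/m(x)}(x)$.
\end{itemize}

\begin{lemma}\label{lem-limit}
Suppose that either $\beta=2s$ and $\ell_j\to\infty$, or $\beta=2\sigma<n$ and $\ell_j\to0$. Suppose that $u_j(x)=\ell_j^{\beta/(p-1)}u(x_j+\ell_jx)$ satisfies $u_j(0)=1$ and $u_j\le C$ on $B_j$. Then a subsequence converges locally uniformly to a positive solution of $U=c|x|^{\beta-n}*U^p$, where $c=\gamma_\infty$ in the first case.
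\end{lemma}

\begin{proof}
We have $u_j=G_j*u_j^p$ with $G_j=\ell_j^{n-\beta}G(\ell_j\,\cdot)$, and $G_j\to c|x|^{\beta-n}$ in $L^1_{\rm loc}$ by Lemma \ref{lem-G}. By Lemma \ref{lem-mass}, for each $A\ge1$,
\[
\big|u_j-(c|x|^{\beta-n}\one_{B_A})*u_j^p\big|\le CA^{-\beta/(p-1)}+o(1)
\]
locally uniformly. The convolutions on the left are locally equicontinuous. This gives compactness, and the equation follows by letting $j\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem-bounded}
The function $u$ is bounded. Hence it is smooth and $\nabla u$ is bounded.
\end{lemma}

\begin{proof}
If $n>2\sigma$, let $\beta=2\sigma$. Otherwise choose $\beta\in[2s,n)$ with $(n-\beta)(p-1)<\beta$. Suppose $u$ is unbounded. By (B) with $H=\emptyset$ and $m=u^{(p-1)/\beta}$, there are points $x_j$ such that $\ell_j=1/m(x_j)\to0$ and $u\le Cu(x_j)$ on $B_{j\ell_j}(x_j)$.

If $n>2\sigma$, then $p<(n+2\sigma)/(n-2\sigma)$, and Lemma \ref{lem-limit} contradicts (A). If $n\le2\sigma$, we split \eqref{eq-IE} at the distances $\ve\ell_j$ and $1$ from $x_j$. Using $G\le Cr^{\beta-n}$ and \eqref{eq-mass}, we get
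\[
u(x_j)\le C\ve^\beta u(x_j)+C\ve^{\beta-n}u(x_j)^{(n-\beta)(p-1)/\beta}+C .
\]
This is impossible for small fixed $\ve$ and large $j$.
\end{proof}

At the critical exponent, (A) does not exclude limits at large scales. The next lemma does. The point is that, by convexity, all the mass far from a bubble contributes with the same sign as the perturbation.

\begin{lemma}\label{lem-nobubble}
Let $p=p_s$, $\ell_j\to\infty$, and $G_j=\ell_j^{2k}G(\ell_j\,\cdot)$. For each $j$, let $u_j$ be a bounded positive solution of $u_j=G_j*u_j^p$. Then $u_j$ cannot converge locally uniformly to a positive solution of $U=I*U^p$.
\end{lemma}

\begin{proof}
Suppose it does. The map $u_j\mapsto\lambda^ku_j(z+\lambda\,\cdot)$ only replaces $\ell_j$ by $\lambda\ell_j$. So by (A) we may assume that $U=c(1+|x|^2)^{-k}$. Put
\[
W=pU^{p-1},\qquad Y=-x\cdot\nabla U-kU=k\frac{|x|^2-1}{|x|^2+1}U,\qquad\|w\|=\int U^p|w| .
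\]

\noindent\textbf{The linearized operator.} Let $\mathcal Aw=I*(Ww)$. Dividing by $U$ and projecting stereographically identifies $L^1(U^pdx)$ with $L^1(\S^n)$. The operator $\mathcal A$ becomes integration against a multiple of the integrable kernel $|\omega-\omega'|^{-2k}$, so it is compact. On spherical harmonics of degree $l$ it acts by $p\,a_0/a_l$, where $a_l=\Gamma(l+n/2+s)/\Gamma(l+n/2-s)$; see \cite{DDS,LNN}. This equals $1$ only for $l=1$. Hence the kernel of $1-\mathcal A$ is spanned by $Y,\partial_1U,\dots,\partial_nU$. Choose $\chi_0,\dots,\chi_n\in C_c^\infty$ dual to this basis. By the Fredholm alternative,
\begin{equation}\label{eq-Fredholm}
\|w\|\le C\|w-\mathcal Aw\|\quad\text{whenever }\int\chi_iw=0\text{ for all }i .
\end{equation}
The maps
\[
(z,\lambda)\mapsto\Big(\int\chi_i(x)\big[\lambda^ku_j(z+\lambda x)-U(x)\big]dx\Big)_{0\le i\le n}
\]
converge uniformly near $(0,1)$ to a map with a non-degenerate zero at $(0,1)$. By degree theory they have zeros tending to $(0,1)$. So we may assume that $w_j=u_j-U$ satisfies the conditions in \eqref{eq-Fredholm}.

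\smallskip\noindent\textbf{The size of $w_j$.} Let
\[
F_j=u_j^p-U^p-Ww_j,\qquad\ve_j=\ell_j^{-2(s_1-s)} .
\]
By convexity, $F_j\ge0$. Both $\|w_j\|$ and $\int UF_j$ are finite, since $u_j$ is bounded and $G_j\ge cU$. By \eqref{eq-gamma}, $|G_j-I|\le C\ell_j^{-\eta}|x|^{-2k-\eta}$. Since $2k+\eta<n$ and $U^p\le C(1+|x|)^{-n-2s}$, this gives
\begin{equation}\label{eq-GjI}
|G_j-I|*U^p\le C\ell_j^{-\eta}U .
\end{equation}
Also $|\widehat G_j-\widehat I|\le\ve_j|\xi|^{-4s}\phi(\xi)$, and $\widehat{U^p}$ is bounded and rapidly decreasing. Hence $|(G_j-I)*U^p|\le C\ve_j$. Now
\[
w_j-\mathcal Aw_j=(G_j-I)*U^p+(G_j-I)*(Ww_j)+G_j*F_j .
\]
By \eqref{eq-GjI} and Fubini's theorem, the last two terms have norms at most $o(1)\|w_j\|$ and $C\int UF_j$. So \eqref{eq-Fredholm} yields
\begin{equation}\label{eq-wj}
\|w_j\|\le C\Big(\ve_j+\int UF_j\Big).
\end{equation}

\smallskip\noindent\textbf{The sign.} Since $WY=-x\cdot\nabla U^p-(n-k)U^p$, integration by parts and symmetrization give
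\[
m_j:=\int WY\,(G_j*U^p)=\frac12\iint M_j(x-y)U^p(x)U^p(y)\,dxdy,
\]
where $M_j=\ell_j^{2k}M(\ell_j\,\cdot)$. By \eqref{eq-M}, $\widehat M_j\ge c\,\ve_j|\xi|^{2s_1}\phi^{-2}$, so $m_j\ge c\,\ve_j$.

Multiply the equation $u_j=G_j*(U^p+Ww_j+F_j)$ by $WY$ and integrate. We have $\int WYU=0$, and $|G_j*(WY)-Y|\le o(1)U$ by \eqref{eq-GjI}. Therefore
\[
m_j+\int YF_j=o(1)\Big(\|w_j\|+\int UF_j\Big).
\]
Outside $B_2$ we have $Y\ge cU$. On $B_2$ we have $F_j\le Cw_j^2\le o(1)|w_j|$. It follows that $\ve_j+\int UF_j\le o(1)\|w_j\|$, which contradicts \eqref{eq-wj}.
\end{proof}

\begin{lemma}\label{lem-rho}
There is $\delta_0>0$ such that $H=\{u\ge\delta_0\}$ is non-empty and the function $\rho=1+\dist(\cdot,H)$ satisfies
\begin{equation}\label{eq-rho}
c\rho^{-2k}\le u\le C\rho^{-\alpha}.
\end{equation}
In particular, $u\le C\rho^{-k}$, $f\le C\rho^{k-n}$, and $f\le C\rho^{-2s}u$.
\end{lemma}

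\begin{proof}
Suppose that the upper bound fails for $H_j=\{u\ge1/j\}$ for all large $j$. Since $u$ is bounded, $u^{1/\alpha}\dist(\cdot,H_j)$ is unbounded. By (B) there are points $x_j\notin H_j$ such that $u\le2^\alpha u(x_j)$ on $B_{j\ell_j}(x_j)$, where $\ell_j=u(x_j)^{-1/\alpha}\to\infty$. Then Lemma \ref{lem-limit} contradicts (A) if $p<p_s$, and contradicts Lemma \ref{lem-nobubble} if $p=p_s$.

Since $\nabla u$ is bounded,
\begin{equation}\label{eq-unit}
\int_{B_1(x_0)}f\ge c\quad\text{for all }x_0\in H .
\end{equation}
Hence $u\ge cG(\rho)\ge c\rho^{-2k}$.
\end{proof}

\begin{lemma}\label{lem-potential}
We have $|x|^{-2k}*f\le Cu$ and $|x|^{-2k-\eta}*f\le Cu^{1+\eta/(2k)}$.
\end{lemma}

\begin{proof}
Let $\omega=|x|^{-2k}\one_{B_1}$. We have $|x|^{-2k}\le\omega+CG$ and $f\le Cu=CG*f$. So the first bound follows once we show that $\omega*G\le CG$. This is clear for $|x|\ge2$. For $|x|<2$, monotonicity and Lemma \ref{lem-G}(1) give
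\[
\omega*G(x)\le\|\omega\|_{L^1}G(x)+C\int_{|y|\le|x|}|y|^{\beta-n}|x-y|^{2s-n}dy\le CG(x)+C|x|^{\beta+2s-n}.
\]
We take $\beta=2\sigma$ if $n>2\sigma$, and $\beta$ close to $n$ otherwise. In both cases the last term is at most $CG(x)$.

Thus $u$ is comparable to $|x|^{-2k}*f$. The mean of $|\cdot|^{-2k}$ over any ball is at most $C$ times its value at the center, so the same is true of $u$. On $B_{\rho(x)/2}(x)$ we have $f\le C\rho(x)^{-2s}u$. Summing over dyadic annuli and using $\eta<2s$, we obtain
\[
\int_{|y-x|<\rho(x)/2}|x-y|^{-2k-\eta}f(y)\,dy\le C\rho(x)^{-\eta}u(x).
\]
The integral over the complement obeys the same bound, by the first part. Finally, $\rho^{-1}\le Cu^{1/(2k)}$ by \eqref{eq-rho}.
\end{proof}

\section{Moving spheres level by level: proof of Theorem \ref{thm-Liouville}}

Fix a center $z\in\R^n$ and a radius $\lambda=e^T\ge1$. The constants in Lemmas \ref{lem-w} and \ref{lem-Poh} will not depend on $z$ or $T$. Write $x=z+e^t\theta$, and let $X=(t,\theta)\in\R\times\S^{n-1}$, with measure $dX=dt\,d\theta$. If $n=1$, then $d\theta$ is the counting measure. Put
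\[
v(X)=e^{kt}u(x),\qquad g(X)=e^{(n-k)t}f(x)=e^{\delta t}v(X)^p,\qquad\delta=k(p_s-p)\ge0 .
\]
Inversion in the sphere $\partial B_{e^\tau}(z)$ is the reflection $X\mapsto X^\tau=(2\tau-t,\theta)$, and $v(X^\tau)$ represents the Kelvin transform of $u$.

For a second point $y=z+e^{t'}\theta'$, with coordinates $X'$, let
\[
\bar t=\frac{t+t'}2,\qquad d=d(X,X')=\big(2\cosh(t-t')-2\theta\cdot\theta'\big)^{1/2},\qquad r=|x-y|=e^{\bar t}d .
\]
Since $d\ge2|\sinh((t-t')/2)|$, we have $|t-t'|\le d$ and $|\partial_td|\le1+d$. Equation \eqref{eq-IE} and Lemma \ref{lem-potential} give
\begin{equation}\label{eq-cyl}
v(X)=\int d^{-2k}\gamma(e^{\bar t}d)g(X')\,dX',\qquad\int d^{-2k}g(X')\,dX'\le Cv(X).
\end{equation}
We freeze the kernel on the given sphere by setting
\[
K_T(d)=d^{-2k}\gamma(\lambda d)=\lambda^{2k}G(\lambda d),\qquad K_Th(X)=\int K_T(d)h(X')\,dX' .
\]
The kernel $K_T$ is non-increasing in $d$ and invariant under all the reflections above. Also $K_Tg\le Cv$.

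For $\theta\in\S^{n-1}$ and $\mu>0$, the set $\{t:g(t,\theta)>\mu\}$ is a disjoint union of open intervals $(a,b)$ with $-\infty<a<b\le\infty$. Call such an interval \emph{inner} if $a+b<2T$, and \emph{outer} otherwise. For a Borel function $h$ with $|h|\le Cv$, define
\[
\Lambda(h)=\int_{\S^{n-1}}\int_0^\infty\sum_{(a,b)\text{ inner}}\big[h(b,\theta)-h(a,\theta)\big]\,d\mu\,d\theta .
\]
This converges absolutely. Indeed, by the area formula, the endpoints not exceeding $T$ contribute at most $C\int_{t<T}v|\partial_tg|\,dX<\infty$. An inner interval with $b>T$ contains $T$. So there is at most one for each level, it occurs only for $\mu<g(T,\theta)$, and it satisfies $v(b,\theta)\le v(T,\theta)$.

\begin{lemma}\label{lem-MS}
We have $\Lambda(v)\le0\le\Lambda(K_Tg)$.
\end{lemma}

\begin{proof}
At the endpoints of an inner interval, $e^{\delta a}v(a,\theta)^p=\mu=e^{\delta b}v(b,\theta)^p$. Since $\delta\ge0$, we get $\Lambda(v)\le0$.

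Let $g_1(t,\theta)$ be the measure of the set of levels $\mu$ for which $t$ lies in an inner interval. Define $g_2$ in the same way with outer intervals, so that $g=g_1+g_2$.

Let $\tau<T$ and $t>\tau$. If $2\tau-t$ lies in an outer interval $(a,b)$, then so does $t$, because $a<t<2\tau-a<b$. Thus $g_2(X)\ge g_2(X^\tau)$ for $t>\tau$. The basic identity of the method of moving spheres, as in \cite{Li,LNN}, now gives for $t>\tau$
\begin{multline*}
K_Tg_2(X)-K_Tg_2(X^\tau)\\
=\int_{t'>\tau}\big[K_T(d(X,X'))-K_T(d(X^\tau,X'))\big]\big[g_2(X')-g_2((X')^\tau)\big]dX'\ge0 .
\end{multline*}
For an inner interval $(a,b)$, we apply this with $\tau=(a+b)/2$ and $t=b$. It follows that $\Lambda(K_Tg_2)\ge0$.

If $t>T$ lies in an inner interval, then so does $2T-t$. Since $g\le Ce^{(n-k)t}$, it follows that $g_1$ is integrable. Let $K$ be a smooth function of $d$ with compact support in $(0,\infty)$. Then
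\[
\Lambda(Kg_1)=\iint g_1(X)g_1(X')\,\partial_t[K(d)]\,dXdX'=0,
\]
because the integrand is antisymmetric. Letting $K$ increase to $K_T$ and using dominated convergence, we get $\Lambda(K_Tg_1)=0$.
\end{proof}

The error made by freezing the kernel is
\[
w:=v-K_Tg=\int D(X,X')g(X')\,dX',\qquad D=d^{-2k}\big[\gamma(r)-\gamma(\lambda d)\big].
\]
Lemma \ref{lem-MS} gives $\Lambda(w)\le0$. Write $d_1=\min\{1,d\}$.

\begin{lemma}\label{lem-w}
If $T$ lies in the closed interval between $t$ and $t'$, then
\begin{equation}\label{eq-D}
|D|\le C\lambda^{-\eta}d^{-2k}d_1^{1-\eta},\qquad|\partial_tD|\le C\lambda^{-\eta}d^{-2k}d_1^{-\eta}.
\end{equation}
Moreover, $|w|\le Cv$ and
\begin{align}
|w|&\le C\big(|t-T|+\lambda^{-\eta}\big)v&&\text{if }|t-T|\le1,\label{eq-w1}\\
|w|&\le C\big(\lambda^{-\eta}+v^{\eta/(2k)}e^{-\eta(T-|t-T|)/2}\big)v&&\text{everywhere}.\label{eq-w2}
\end{align}
\end{lemma}

\begin{proof}
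Let $\tilde\gamma(r)=r\gamma'(r)-2k\gamma(r)$. Since $\log(r/(\lambda d))=\bar t-T$, estimate \eqref{eq-gamma} gives
\begin{equation}\label{eq-diff}
|h(r)-h(\lambda d)|\le C\min\{1,|\bar t-T|\}\min\{r,\lambda d\}^{-\eta}\quad\text{for }h\in\{\gamma,\tilde\gamma\}.
\end{equation}
Suppose $T$ lies between $t$ and $t'$. Then $|\bar t-T|\le d$. If $|t-t'|\le1$, then $r\ge c\lambda d$, and otherwise $r\ge|e^t-e^{t'}|\ge c\lambda$. So $\min\{r,\lambda d\}\ge c\lambda d_1$. Now \eqref{eq-D} follows from \eqref{eq-gamma}, \eqref{eq-diff}, and
\[
\partial_tD=\tfrac12d^{-2k}r\gamma'(r)+d^{-2k-1}(\partial_td)\big[\tilde\gamma(r)-\tilde\gamma(\lambda d)\big].
\]

The bound $|w|\le Cv$ follows from \eqref{eq-cyl}. For \eqref{eq-w1}, write $w=(v-K_tg)+(K_t-K_T)g$ at the point $X$. The first term is at most $Ce^{-\eta t}v$ in absolute value, by \eqref{eq-D} with $t$ in place of $T$. For the second term we use $|K_t-K_T|\le C|t-T|d^{-2k}$.

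Finally, $|D|\le Cd^{-2k}(r^{-\eta}+(\lambda d)^{-\eta})$. If $d\le1$, then $r\le Ce^td$. Hence in all cases
\[
|D|\le Cd^{-2k}\big(\lambda^{-\eta}+e^{\eta(t-T)_+}r^{-\eta}\big).
\]
Lemma \ref{lem-potential} gives $|w|\le C(\lambda^{-\eta}+e^{\eta(t-T)_+}u^{\eta/(2k)})v$. This is \eqref{eq-w2}, because $u=e^{-kt}v$ and $(t-T)_+-t/2=-(T-|t-T|)/2$.
\end{proof}

For $0<\mu<g(T,\theta)$, let $(a,b)$ be the interval of level $\mu$ which contains $T$. Put $t_*=b$ if it is inner and $t_*=a$ if it is outer. Thus $t_*=t_*(\theta,\mu)$ is an endpoint nearest to $T$, and
\begin{equation}\label{eq-tstar}
g(t_*,\theta)=\mu,\qquad g(t,\theta)\ge\mu\quad\text{whenever }|t-T|\le|t_*-T| .
\end{equation}
We can now state the local Pohozaev inequality.

\begin{lemma}\label{lem-Poh}
With $B=B_\lambda(z)$, we have $\cQ(f\one_B)\le C\lambda^{-\eta}(E_1+E_2)+2E_3$, where
\begin{gather*}
E_1=\int_{\S^{n-1}}(gv)(T,\theta)\,d\theta,\qquad
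E_2=\iint_{t<T<t'}d^{-2k}d_1^{-\eta}g(X)g(X')\,dXdX',\\
E_3=\int_{\S^{n-1}}\int_0^{g(T,\theta)}|w(t_*,\theta)|\,d\mu\,d\theta .
\end{gather*}
\end{lemma}

\begin{proof}
On each ray, Sard's lemma and the area formula give
\[
-\int_{-\infty}^Tw\,\partial_tg\,dt=\int_0^\infty\Big[\sum_{b\le T}w(b)-\sum_{a<T}w(a)\Big]d\mu .
\]
Intervals with $b\le T$ are inner, and intervals with $a\ge T$ are outer. Comparing with the definition of $\Lambda$, we find
\begin{equation}\label{eq-Lw}
0\ge\Lambda(w)=-\int_{t<T}w\,\partial_tg\,dX+\int_{\S^{n-1}}\int_0^{g(T,\theta)}w(t_*,\theta)\,d\mu\,d\theta .
\end{equation}

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $[0,1/2]$, and $\zeta=1$ on $[1,\infty)$. For $0<\ve<1$, put $D_\ve=\zeta(d/\ve)D$ and $w_\ve=\int D_\ve\,g(X')\,dX'$. The kernel $D_\ve$ is symmetric and satisfies \eqref{eq-D} uniformly in $\ve$. It also satisfies $|\partial_tD_\ve|\le C_\ve d^{-2k}$ everywhere. Since $\int_{t<T}gv\,dX<\infty$, we may integrate by parts:
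\[
-\int_{t<T}w_\ve\,\partial_tg\,dX=-\int_{\S^{n-1}}(gw_\ve)(T,\theta)\,d\theta+\iint_{t<T}\partial_tD_\ve\,g(X)g(X')\,dXdX' .
\]
By \eqref{eq-D} and \eqref{eq-cyl}, the boundary term and the part $t'>T$ of the double integral are bounded in absolute value by $C\lambda^{-\eta}(E_1+E_2)$. In the part $t'<T$, symmetry allows us to replace $\partial_tD_\ve$ by
\[
\tfrac12(\partial_t+\partial_{t'})D_\ve=\tfrac12\zeta(d/\ve)\,e^{k(t+t')}M(x-y).
\]
Since $e^{kt}g\,dX=f\,dx$, this part tends to $\frac12\cQ(f\one_B)$ as $\ve\to0$. Also $w_\ve\to w$ with $|w_\ve|\le Cv$. The lemma now follows from \eqref{eq-Lw}.
\end{proof}

Next we choose the sphere by averaging.

\begin{lemma}\label{lem-average}
There is $\ve>0$ such that for all large $R$ one can find a ball $B\supset B_{2R}$ with
\[
\cQ(f\one_B)\le CR^{-\ve}\Big(1+\int_{B_{10R}}uf\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-mass}, $u\le CR^{-\alpha}\le CR^{-k}$ on a set $Z\subset B_R$ with $|Z|\ge|B_R|/2$. By \eqref{eq-rho},
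\begin{equation}\label{eq-Z}
\rho(z)\ge cR^{1/2}\quad\text{for }z\in Z .
\end{equation}
We average Lemma \ref{lem-Poh} over $z\in Z$ and $T\in[\log(3R),1+\log(3R)]$. All these balls satisfy $B_{2R}\subset B_\lambda(z)\subset B_{10R}$. Let $S=\int_{B_{10R}}uf$.

Since $gv\,dX=uf\,dx$, the mean of $E_1$ is at most $S$. For fixed $X$ and $X'$, the admissible $T$ with $t<T<t'$ form a set of measure at most $d_1$. So by \eqref{eq-cyl} the mean of $E_2$ is at most $CS$.

It remains to treat $E_3$. If $t_*\ge0$, then $v(t_*,\theta)\le\mu^{1/p}$. If $t_*<0$, then $v(t_*,\theta)\le\sup u$. Hence
\begin{equation}\label{eq-vstar}
|w(t_*,\theta)|\le Cv(t_*,\theta)\le C(1+\mu^{1/p}).
\end{equation}
Choose $\nu>0$ and then $\ve>0$ so that
\[
\nu\le\frac{n-k}4,\qquad\nu\Big(3+\frac\eta{2k}\Big)\le\frac\eta8,\qquad(n+1)\ve\le\nu\Big(1-\frac1p\Big).
\]
In particular $\ve<\nu<\eta$. We divide the domain of integration in $E_3$ into four parts.

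\smallskip\noindent\textit{Low levels: $\mu\le R^{-\nu}$.} By \eqref{eq-vstar}, this part is at most $CR^{-\nu}$.

\smallskip\noindent\textit{Middle levels: $R^{-\nu}<\mu\le R^\nu$.} Let $t_-=T-|t_*-T|$. We claim that $e^{t_-}\ge cR^{1/4}$. If $e^{t_-}>\rho(z)/2$, this follows from \eqref{eq-Z}. Otherwise $\rho\ge\rho(z)/2$ at the point $z+e^{t_-}\theta$. Then \eqref{eq-tstar} and Lemma \ref{lem-rho} give
\[
R^{-(n-k)/4}\le\mu\le g(t_-,\theta)\le C\big(e^{t_-}/\rho(z)\big)^{n-k},
\]
and the claim follows from \eqref{eq-Z} again. By \eqref{eq-w2} and \eqref{eq-vstar}, this part is at most
\[
CR^{\nu(2+\eta/(2k))-\eta/8}\le CR^{-\nu}.
\]

\smallskip\noindent\textit{High levels with a near endpoint: $\mu>R^\nu$ and $|t_*-T|\le R^{-\ve}$.} Here
\[
v(t_*,\theta)^p=\mu e^{-\delta t_*}\le Cv(T,\theta)^p .
\]
By \eqref{eq-w1}, this part is at most $CR^{-\ve}E_1$.

\smallskip\noindent\textit{High levels with far endpoints: $\mu>R^\nu$ and $|t_*-T|>R^{-\ve}$.} Put $x=z+\lambda\theta$. By \eqref{eq-tstar}, the segment $\{x+h\theta:0\le h\le R^{1-\ve}\}$ lies in
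\[
\Omega_\mu=\big\{y\in B_{11R}:f(y)\ge(10R)^{k-n}\mu\big\}.
\]
By \eqref{eq-mass} and $\alpha\ge k$, we have $|\Omega_\mu|\le CR^n/\mu$. For fixed $x$, polar coordinates show that the directions $\theta$ for which the segment lies in $\Omega_\mu$ have measure at most $n|\Omega_\mu|R^{-n(1-\ve)}$. For fixed $T$, the map $(z,\theta)\mapsto(x,\theta)$ preserves measure. So for fixed $T$ and $\mu$, the pairs $(z,\theta)$ in this case form a set of measure at most
\[
n|\Omega_\mu|^2R^{-n(1-\ve)}\le C|Z|R^{n\ve}\mu^{-2}.
\]
By \eqref{eq-vstar}, the mean of this part is at most
\[
CR^{n\ve}\int_{R^\nu}^\infty\mu^{1/p-2}d\mu\le CR^{n\ve-\nu(1-1/p)}\le CR^{-\ve}.
\]

Altogether, the mean of $\cQ(f\one_B)$ is at most $CR^{-\ve}(1+S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
Suppose that $u$ is a non-trivial solution. By Theorem \ref{thm-IE}, all the preceding lemmas apply. We may assume that $0\in H$. Let $P$ be a maximal $1$-separated subset of $H$ containing $0$, and let $\cN(R)=\#(P\cap B_R)$. Then
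\begin{equation}\label{eq-N}
1\le\cN(R)\le CR^n\quad\text{for }R\ge1 .
\end{equation}
By Lemma \ref{lem-rho}, $uf\le C(1+\dist(\cdot,P))^{-n}$. For $x\in B_{10R}$, a nearest point of $P$ lies in $B_{21R}$. Hence, for large $R$,
\begin{equation}\label{eq-upper}
\int_{B_{10R}}uf\le C\cN(21R)\log R .
\end{equation}

Take $\varphi\in C_c^\infty(B_3)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_2$. Put $\psi=\varphi-A^{-n}\varphi(\cdot/A)$. By \eqref{eq-unit} and \eqref{eq-mass}, we can fix $A$ so large that
\[
\psi*f\ge c-CA^{k-n}\ge c/2\quad\text{on }B_{1/2}(x_0)\text{ for every }x_0\in P .
\]
Since $\widehat\psi(0)=0$, formula \eqref{eq-M} gives $|\widehat\psi|^2\le C\min\{|\xi|^2,|\xi|^{-2}\}\le C\widehat M$. If $B\supset B_{2R}$ and $R>3A+1$, then $\psi*(f\one_B)=\psi*f$ on $B_{R+1}$. Therefore
\begin{equation}\label{eq-lower}
\cQ(f\one_B)\ge c\,\|\psi*(f\one_B)\|_{L^2}^2\ge c\,\cN(R).
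\end{equation}

Lemma \ref{lem-average}, \eqref{eq-upper}, and \eqref{eq-lower} yield
\[
\cN(R)\le CR^{-\ve}(\log R)\,\cN(21R).
\]
So $\cN(21R)\ge21^{n+1}\cN(R)$ for all large $R$. Iterating this contradicts \eqref{eq-N}.
\end{proof}

\section{Solutions above the critical exponent: proof of Theorem \ref{thm-existence}}

Let $p>p_s$, so that $\kappa:=k-n/(p+1)>0$ and $\alpha<k$. Fix $u_0>0$ and $R\ge1$. Consider the closed convex set of continuous, radial, non-increasing functions $u:\overline B_R\to[0,u_0]$. The map
\[
u\mapsto\big(u_0-w(0)+w\big)_+,\qquad w=G*(u^p\one_{B_R}),
\]
sends this set into itself, since a convolution of radial non-increasing functions is again of this kind. The map is continuous and compact, since $G\in L^1_{\rm loc}$. By Schauder's theorem there are $u_R$ and $b_R\in\R$ such that
\[
u_R=(b_R+G*f_R)_+\ \text{ on }\overline B_R,\qquad f_R=u_R^p\one_{B_R},\qquad u_R(0)=u_0 .
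\]

\begin{lemma}\label{lem-b}
If $u_0$ is below a constant independent of $R$, then $b_R>0$. If $n>2\sigma$ and $p\ge(n+2\sigma)/(n-2\sigma)$, then $b_R>0$ for every $u_0$.
\end{lemma}

\begin{proof}
Write $f=f_R$ and $b=b_R$, and let $\mathcal E(h)=\int h\,(G*h)$. For $\lambda>1$ put $f_\lambda(x)=f(\lambda x)\le f(x)$. By convexity,
\[
\frac p{p+1}\big(f_\lambda^{1+1/p}-f^{1+1/p}\big)\ge f^{1/p}(f_\lambda-f)=(b+G*f)(f_\lambda-f).
\]
We integrate this and use $\int f^{1+1/p}=\mathcal E(f)+b\int f$ to get
\[
(\lambda^{-n}-1)\Big[\frac p{p+1}\mathcal E(f)-\frac b{p+1}\int f\Big]\ge\frac12\big[\mathcal E(f_\lambda)-\mathcal E(f)-\mathcal E(f_\lambda-f)\big].
\]
As $\lambda\searrow1$, we have $\|f_\lambda-f\|_{L^1}=O(\lambda-1)$ and $\|G*(f_\lambda-f)\|_{L^\infty}\to0$. So $\mathcal E(f_\lambda-f)=o(\lambda-1)$. Moreover,
\[
\mathcal E(f_\lambda)=\lambda^{-2n}\iint G\Big(\frac{x-y}\lambda\Big)f(x)f(y)\,dxdy
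\]
has derivative $-2(n-k)\mathcal E(f)-\cQ(f)$ at $\lambda=1$. Dividing by $\lambda-1$ and passing to the limit, we obtain
\[
\frac12\cQ(f)+\frac{nb}{p+1}\int f\ge\kappa\,\mathcal E(f).
\]

Suppose that $b\le0$. Then $\cQ(f)\ge2\kappa\,\mathcal E(f)$. By \eqref{eq-M}, $\widehat M/\widehat G\to0$ as $\xi\to0$, so $\widehat M\le\kappa\widehat G+C$ with $C=C(n,L,p)$. Therefore
\[
\kappa\,\mathcal E(f)\le C\int f^2\le Cu_0^{p-1}\int f^{1+1/p}\le Cu_0^{p-1}\mathcal E(f),
\]
which is impossible for small $u_0$. Under the second hypothesis, $\kappa\ge\sigma-s$. Then $\widehat M<2\kappa\widehat G$, which gives a contradiction for every $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
By Lemma \ref{lem-b}, $u_R=b_R+G*f_R$ on $B_R$ with $b_R>0$. The proof of Lemma \ref{lem-mass} gives $\int_{B_r}f_R\le Cr^{2k-\alpha}$ for $1\le r\le R$, with $C$ independent of $R$. Since $2k>\alpha$, this holds for all $r\ge1$. Consequently,
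\[
b_R\le CR^{-\alpha},\qquad\int_{|y|>A}G(y)f_R(y)\,dy\le CA^{-\alpha}\quad\text{for }A\ge1 .
\]
As in Lemma \ref{lem-limit}, $u_R$ converges locally uniformly along a sequence $R\to\infty$ to a solution $u$ of \eqref{eq-IE}. It is radial and non-increasing with $u(0)=u_0$, hence bounded and positive. Theorem \ref{thm-IE} completes the proof.
\end{proof}

\appendix

\section{Estimates for the kernel $G$}\label{apd}

Here we prove Lemma \ref{lem-G}. The function $\tau\mapsto\sum c_i\tau^{s_i}$ is an unbounded Bernstein function. So its reciprocal is the Laplace transform of a non-zero positive measure on $(0,\infty)$; see \cite[Chapters 1 and 3]{SSV}. Hence $G$ is a superposition of Gaussians with positive weights. In particular, it is positive, radial, and non-increasing.

We use the following standard consequence of the dyadic decomposition; see \cite[Chapter VI, \S4]{Stein}. If $0<\beta<n$ and $|\nabla^jm(\xi)|\le C_j|\xi|^{-\beta-j}$ for all $j\ge0$, then the inverse Fourier transform of $m$ is a function $K$, smooth away from the origin, with $|\nabla^jK(x)|\le C_j'|x|^{\beta-n-j}$.

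Since $|\nabla^j\phi|\le C_j\phi|\xi|^{-j}$, we have $|\nabla^j(1/\phi)|\le C_j\phi^{-1}|\xi|^{-j}$. Also $\phi\ge c|\xi|^\beta$ for $2s\le\beta\le2\sigma$. This proves the bounds in (1). If $n>2\sigma$, the Fourier transform of $\ell^{n-2\sigma}G(\ell\,\cdot)$ increases to $c_J^{-1}|\xi|^{-2\sigma}$ as $\ell\searrow0$. So these functions converge in distributions to a positive multiple of $|x|^{2\sigma-n}$. By the gradient bound with $\beta=2\sigma$, they converge pointwise away from the origin. This completes (1).

For (2), put $q=|\xi|^{-2s}\phi-1$. Then $\widehat I-\widehat G=|\xi|^{-2s}q/(1+q)$, and
\[
\Big|\nabla^j\frac q{1+q}\Big|\le C_j\min\{1,q\}|\xi|^{-j}\le C_j\min\{1,|\xi|^\eta\}|\xi|^{-j}.
\]
Applying the estimate above with $\beta=2s$ and with $\beta=2s-\eta$, we get
\[
|\nabla^j(G-I)(x)|\le C_j|x|^{-2k-j}\min\{1,|x|^{-\eta}\},
\]
which implies \eqref{eq-gamma}.

Finally, the Fourier transform of $x\cdot\nabla G$ is $-n\widehat G-\xi\cdot\nabla\widehat G$. Hence $\widehat M=(\xi\cdot\nabla\phi-2s\phi)/\phi^2$, which is \eqref{eq-M}.

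\end{document}
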